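\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm E}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\End}{\operatorname{End}}

\title{Singular subspaces, flat limits and\\ transitivity of optimal holomorphic extensions}
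\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Consider a tower $Y\subset W\subset X$ and the $L^2$-minimal extension operators for high powers of a positive line bundle. Finski proved that they are asymptotically transitive when $Y$ and $W$ are smooth. We prove this, with the same optimal rates, for every closed complex subspace $Y$, possibly singular and non-reduced. In the non-compact case we assume a bounded geometry condition which extends the one for submanifolds. We identify the leading constant of the defect in terms of the blow-ups of $Y$. We also show that smoothness of $W$ is necessary: transitivity holds uniformly over the points of $W$ only if $W$ is a manifold. The proofs rest on a semiclassical extension theorem for arbitrary coherent ideals.

\tableofcontents

\section{Introduction}

For a tower of complex manifolds $Y\subset W\subset X$, Finski \cite{Fin2} compared the optimal holomorphic extension from $Y$ to $X$ with the composition of the optimal extensions from $Y$ to $W$ and from $W$ to $X$. This paper determines how much smoothness his theorem needs.

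Let $X$ be a complex manifold of dimension $n$, with a positive line bundle $(L,h^L)$ and a Hermitian holomorphic vector bundle $(F,h^F)$. We use the K\"ahler form $\omega=\frac{\sqrt{-1}}{2\pi}R^L$. Let $W\subset X$ be a closed submanifold of dimension $l\ge1$. As in \cite{Fin2}, \emph{the pair $(X,W)$ and the bundles $L,F$ are assumed to be of bounded geometry}. That is, the injectivity radii and the width of a tubular neighborhood of $W$ are bounded below, and the curvatures and the second fundamental form are bounded with all their derivatives. We fix volume forms $dv_X,dv_W$ whose ratios to the Riemannian ones, and the inverses of these ratios, are bounded with all their derivatives. All this is automatic for compact $X$. On $W$, put
\[
\kappa=\frac{dv_X}{dv_{g^{TX}}}\cdot\frac{dv_{g^{TW}}}{dv_W},\qquad
\varrho=\frac{\mathbf r^X-\mathbf r^W}{8\pi}-\frac{\Lambda_\omega[R^F]-\Lambda_{\omega|_W}[R^F]}{2\pi\sqrt{-1}},
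\]
where $\mathbf r$ is the scalar curvature and $\Lambda$ is the contraction with the K\"ahler form, in the conventions of \cite{Fin2}. We speak of the \emph{Riemannian case} when $dv_X$ and $dv_W$ are the Riemannian volume forms.

Let $H_p^X$ and $H_p^W$ be the spaces of $L^2$ holomorphic sections of $L^p\otimes F$. For large $p$, the restriction $\Res:H_p^X\to H_p^W$ is bounded and onto \cite{Fin1}. Let $Y\subset W$ be a closed complex subspace, given by a coherent ideal sheaf $\cJ_Y\subset\cO_W$. We denote by $I_p\subset H_p^W$ the closed subspace of sections with values in $\cJ_Y$, and by $H_p^Y=H_p^W/I_p$ the space of restrictions to $Y$. The operators $\E_p^{X|W}$, $\E_p^{W|Y}$, $\E_p^{X|Y}$ send a section to its extension of minimal norm. A non-reduced space has no natural $L^2$-norm, so we measure the defect of transitivity relative to the extension itself:
\begin{equation}
D_p=\E_p^{X|Y}-\E_p^{X|W}\circ\E_p^{W|Y},\qquad
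\delta_p(Y)=\sup_{0\ne g\in H_p^Y}\frac{\|D_pg\|}{\|\E_p^{X|Y}g\|}.
\end{equation}

To state the result we need charts. Write $\B(R)\subset\C^l$ for the ball of radius $R$ about $0$. Bounded geometry provides $r_0>0$ and, for each $x\in W$, a holomorphic chart $\psi_x:\B(r_0)\to W$ centered at $x$ and isometric at $0$. It also provides holomorphic frames in which
\[
h^L=e^{-\phi_x},\qquad \phi_x=\pi|z|^2+O(|z|^3),\qquad h^F=\mathrm{Id}+O(|z|^2).
\]
In these charts and frames, all the metrics and their inverses are bounded with all derivatives, uniformly in $x$; cf.\ \cite[\S2]{Fin1}. We denote by $\cJ_{x,\eps}$ the pull-back of $\cJ_Y$ under $z\mapsto\psi_x(\eps z)$.

\begin{defn}\label{def}
A \emph{resolution} of an ideal sheaf $\cJ$ is an exact sequence
\[
0\to\cO^{r_K}\xrightarrow{d_K}\cdots\xrightarrow{d_2}\cO^{r_1}\xrightarrow{d_1}\cJ\to0 .
\]
Ideal sheaves $\cJ_\nu$, defined on open sets exhausting $\Omega\subset\C^l$, \emph{converge flatly} to $\cJ$ on $\Omega$ if they have resolutions $d_\nu$, with fixed ranks, which converge locally uniformly to a resolution of $\cJ$.

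The subspace $Y$ has \emph{bounded geometry} if, for every sequence $x_\nu\in W$, a subsequence of $\psi_{x_\nu}^*\cJ_Y$ converges flatly on some neighborhood of $0$. A set of subspaces has bounded geometry if the same holds for $\psi_{x_\nu}^*\cJ_{Y_\nu}$, for every sequence $Y_\nu$ in the set.
\end{defn}

If $W$ is compact, \emph{every} closed subspace has bounded geometry. So does every submanifold of bounded geometry in the sense of \cite{Fin2}; see Proposition \ref{examples}.

Let $f$ be a Hermitian section of $\End F$ over $W$, bounded with all its derivatives. A \emph{blow-up} of $(Y,f)$ is a pair $(J,\gamma)$ with the following property. For some $x_\nu\in W$ and integers $p_\nu\to\infty$, the ideals $\cJ_{x_\nu,1/\sqrt{p_\nu}}$ converge flatly to $J$ on $\C^l$, and the covariant derivatives $\nabla f(x_\nu)$ converge to the $\mathbb R$-linear matrix function $\gamma(z)=\sum_j(\gamma_jz_j+\gamma_j^*\bar z_j)$. We shall see that $J$ is generated by polynomials.

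Let $\cL=L^2(\C^l,e^{-\pi|z|^2})\otimes\C^{\operatorname{rk}F}$. Let $\cF\subset\cL$ be the Fock space of entire functions, and $\cF_J\subset\cF$ the subspace of those with values in $J$. Denote by $P_J$ and $Q_J$ the orthogonal projections of $\cL$ onto $\cF_J$ and $\cF\ominus\cF_J$. We put
\begin{equation}\label{C0}
\|\gamma\|_J=\sup\big\{\|Q_J(\gamma s)\|:\ s\in\cF_J,\ \|s\|\le1,\ |z|s\in\cL\big\},\qquad
C_0(Y,f)=\sup_{(J,\gamma)}\|\gamma\|_J ,
\end{equation}
where the last supremum runs over all blow-ups.

\begin{thm}\label{main}
Let $Y\subset W$ be a closed complex subspace of bounded geometry. There are $C,p_1$ such that, for $p\ge p_1$,
\begin{equation}\label{main1}
\delta_p(Y)\le Cp^{-1/2},\qquad\text{and}\qquad\limsup_{p\to\infty}p^{1/2}\delta_p(Y)=C_0(Y,\log\kappa).
\end{equation}
In the Riemannian case,
\begin{equation}\label{main2}
\delta_p(Y)\le Cp^{-3/2},\qquad\text{and}\qquad\limsup_{p\to\infty}p^{3/2}\delta_p(Y)=C_0(Y,\varrho).
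\end{equation}
The upper limits are limits if $W$ is compact, or if $Y$ is a submanifold of bounded geometry. The constants $C,p_1$ are uniform over any set of subspaces of bounded geometry.
\end{thm}

\begin{rem}\label{remmain}
a) Let $Y$ be a submanifold of dimension $m$, as in \cite{Fin2}. Then
\[
C_0(Y,f)=\pi^{-1/2}\sup_Y\Big\|\sum\nolimits_j(\nabla_jf)^*\nabla_jf\Big\|^{1/2},
\]
where $\nabla_j=\nabla_{\partial/\partial z_j}$ and $z_j$ runs over unitary coordinates normal to $Y$ in $W$. Moreover, $\|\E_p^{X|Y}g\|$ is comparable to $p^{-(n-m)/2}\|g\|_{L^2(Y)}$, and uniformly asymptotic to it for Riemannian volume forms \cite[Theorem 4.3]{Fin2}. So Theorem \ref{main} contains \cite[Theorem 1.1]{Fin2}, and its exponents are optimal. It also supplies the constant for general volume forms.

b) Singularities affect the constant. For scalar $f$, replacing the ideal of a submanifold by its $k$-th power multiplies $C_0$ by $\sqrt k$. An orthogonal node of a curve in a surface contributes the full gradient of $f$, while the branches contribute only its normal components. See Section \ref{sec:model}.

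c) We also find the leading term of the operator $D_p$, in \eqref{lead1} and \eqref{lead2}. We do not obtain, for singular $Y$, a complete expansion of its kernel as in \cite[Theorem 1.5]{Fin2}.
\end{rem}

It is natural to ask whether $W$ may be singular as well. It may not. In the next statement, $X$ is compact, $F$ is trivial, $dv_X$ is Riemannian, and $W\subset X$ is a reduced analytic subset of pure dimension $l\geq 1$. The norm on $H_p^W=H^0(W,L^p)$ is defined by integration against $\omega^l/l!$ over the regular part.

\begin{thm}\label{converse}
If $W$ is smooth, then $\sup_{y\in W}\delta_p(\{y\})=O(p^{-3/2})$. If $W$ is singular, then $\liminf_{p\to\infty}\sup_{y\in W}\delta_p(\{y\})>0$.
\end{thm}

We return to smooth $W$. If nothing at all is assumed about $Y$, a factor $p^{1/2}$ is lost, and the worst case can be computed.

\begin{prop}\label{worst}
Let $W$ be compact and connected, and let $F$ have rank one. Taking the supremum over all closed subspaces $Y\subset W$, we have
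\[
\lim_{p\to\infty}\sup_Y\delta_p(Y)=\frac{\max\kappa-\min\kappa}{2\sqrt{\max\kappa\cdot\min\kappa}} .
\]
In the Riemannian case, $\lim_{p\to\infty} p\sup_Y\delta_p(Y)=\frac12(\max\varrho-\min\varrho)$.
\end{prop}

The analytic core of Theorem \ref{main} is the following result. Let $P_p$ be the orthogonal projection of $L^2(W,L^p\otimes F)$ onto $I_p$.

\begin{thm}\label{ext}
Let $Y$ have bounded geometry. There are $r,c,C,p_1>0$, uniform over any set of subspaces of bounded geometry, such that the following holds for $p\ge p_1$.
\begin{enumerate}
\item Let $\{x_a\}$ be a maximal $r/\sqrt p$-separated subset of $W$, and let $U_a$ be the ball of radius $3r/\sqrt p$ about $x_a$. For a holomorphic section $g$ of $L^p\otimes F$ over $Y$, put
\[
N_p(g)^2=\sum_a\inf\big\{\|u\|^2_{L^2(U_a)}:\ u\text{ is a holomorphic extension of }g\text{ to }U_a\big\}.
\]
Then $g\in H_p^Y$ if and only if $N_p(g)<\infty$. In that case $C^{-1}N_p(g)\le\|\E_p^{W|Y}g\|\le CN_p(g)$.
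\item The Schwartz kernel of $P_p$ satisfies $|P_p(x,x')|\le Cp^l\exp(-c\sqrt p\dist(x,x'))$.
\item For every $\mathscr C^1$-bounded section $f$ of $\End F$ and every bounded Lipschitz function $\chi$,
\begin{equation}\label{comm}
\|[f,P_p]\|\le\frac{C\|f\|_{\mathscr C^1}}{\sqrt p},\qquad
\|[\chi,P_p]\|\le\frac{C\Lip\chi}{\sqrt p},\qquad
\|[\chi,[f,P_p]]\|\le\frac{C\|f\|_{\mathscr C^1}\Lip\chi}{p}.
\end{equation}
\end{enumerate}
\end{thm}

Let us place this among earlier results. Semiclassical extension and exponential decay were established by Finski for submanifolds \cite{Fin1} and for their infinitesimal neighborhoods \cite{Fin3}. For a fixed line bundle, extension from non-reduced subspaces was studied by Popovici \cite{Pop} for jets, and by Cao--Demailly--Matsumura \cite{CDM} for multiplier ideals.

Take $W=\mathbb P^l$ with the Fubini--Study metric, $F=\cO\oplus\cO(1)$, and let $f$ be multiplication by a homogeneous coordinate. Then the first bound in \eqref{comm} gives the degreewise estimate by which Bruce--Dor-On \cite{BD} and Ding--Fang--Tang \cite{DFT1} recently proved the Arveson--Douglas conjecture; see \cite{DFT2} for inhomogeneous polynomial ideals. That case is due to them. Limits of translated ideals in Fock space appear in \cite{BD}. Compact families of rescaled resolutions, uniform division, and the scale $r/\sqrt p$ with $r$ large appear in \cite{DFT1}. These works concern polynomial ideals, and their compactness comes from Grassmannians and Quot schemes. What is added here is the treatment of analytic ideals on arbitrary polarized manifolds of bounded geometry, the exponential localization, and the exact asymptotics of the commutator.

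The proof of Theorem \ref{main} has four steps. First, an induction on the Hilbert--Samuel function shows that flat compactness at one scale implies flat compactness at all smaller scales. Second, we solve a Cousin problem with values in $\cJ_Y$, using only local resolutions, by a quantitative form of the bumping method of Andreotti--Grauert \cite{AG}. This exhibits $I_p$ as the kernel of an operator with finite propagation and a spectral gap, and gives Theorem \ref{ext}. Third, we compute the norm of the commutator by passing to blow-ups. Finally, we reduce $D_p$ to a commutator with the help of Finski's multiplicative defect for the smooth pair $(X,W)$. These steps occupy Sections \ref{sec:flat}--\ref{sec:defect} in turn.

\medskip\noindent\textbf{Notations.}
We write $B_p$ for the Bergman projector of $W$, and $Q_p=B_p-P_p$. Since $B_p$ is the projector $P_p$ for $Y=\varnothing$, Theorem \ref{ext} applies to it too. We put $S=\C[z_1,\dots,z_l]$, and $(\cO_0,\mathfrak m)$ is the local ring of $\C^l$ at $0$. Statements of \cite{Fin2} are numbered as in the arXiv version.

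\section{Flat limits and bounded geometry}\label{sec:flat}

This section is local and involves no line bundle. In Section \ref{sec:div} we give examples of bounded geometry and derive uniform division from flat convergence. In Section \ref{sec:resc} we prove the compactness of rescaled ideals.

\subsection{Examples and uniform division}\label{sec:div}

\begin{prop}\label{examples}
The following have bounded geometry.
\begin{enumerate}
\item For compact $W$, any closed subspace. More generally, the set of fibers of a closed subspace of $W\times T$ which is flat over a compact complex space $T$.
\item The subspace defined by $\cJ_{Y_0}^k$, where $Y_0\subset W$ is a submanifold of bounded geometry in the sense of \cite{Fin2} and $k\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Flat convergence is preserved under pull-back by maps converging to a biholomorphism. In case 1, we may assume $(x_\nu,t_\nu)\to(x,t)$. By Montel's theorem, we may also assume that $\psi_x^{-1}\psi_{x_\nu}$ converges near $0$ to a biholomorphism. By flatness, the ideal of the family has a finite free resolution near $(x,t)$ which remains exact on the fibers \cite[\S8]{Dou}. This gives the claim.

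In case 2, if $\dist(x_\nu,Y_0)$ is bounded below, the ideals are trivial near $0$. Otherwise, along a subsequence, $Y_0$ is in a fixed ball a single holomorphic graph with uniform bounds. The maps straightening these graphs subconverge, and the ideals are the pull-backs of one monomial ideal.
\end{proof}

\begin{lem}\label{division}
Let $\cJ_\nu\to\cJ$ flatly on $\Omega$, with resolutions $d_\nu\to d$. Every point of $\Omega$ has arbitrarily small closed polydisc neighborhoods $\Delta$ with the following property. There is $C$ such that, for large $\nu$ and all $k$, every section $w$ of $\im d_{\nu,k}$ near $\Delta$ can be written as $w=d_{\nu,k}v$, with $v$ holomorphic inside $\Delta$ and $\sup_\Delta|v|\le C\sup_\Delta|w|$.
\end{lem}

\begin{proof}
Let $A(\Delta)$ be the Banach algebra of continuous functions on $\Delta$ that are holomorphic inside. Douady's theorem on privileged neighborhoods \cite[\S7]{Dou} gives arbitrarily small $\Delta$ for which the complex $(A(\Delta)^{r_k},d_k)$ is split and exact in positive degrees. Thus there are bounded operators $h_k$ with $d_{k+1}h_{k+1}+h_kd_k=1$ for $k\ge1$.

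For large $\nu$, the operators $\theta_k=d_{\nu,k+1}h_{k+1}+h_kd_{\nu,k}$ have inverses of norm at most $2$, and $\theta_kd_{\nu,k+1}=d_{\nu,k+1}\theta_{k+1}$. By Cartan's Theorem B, $w=d_{\nu,k}v_0$ for some $v_0\in A(\Delta)^{r_k}$. We have
\[
v_0=d_{\nu,k+1}\theta_{k+1}^{-1}h_{k+1}v_0+\theta_k^{-1}h_kw ,
\]
so $v=\theta_k^{-1}h_kw$ has the required properties.
\end{proof}

By Lemma \ref{division} and Montel's theorem, a locally uniform limit of sections of $\cJ_\nu$ is a section of $\cJ$. Conversely, a section $d_1v$ of $\cJ$ is the limit of $d_{\nu,1}v$. In particular, flat limits are unique.

\subsection{Compactness of rescaled ideals}\label{sec:resc}

Write $\cJ^t$ for the pull-back of $\cJ$ under $z\mapsto tz$.

\begin{thm}\label{compact}
Assume that $\cJ_\nu$ converges flatly near $0$, and let $\eps_\nu\to0$. Then a subsequence of $\cJ_\nu^{\eps_\nu}$ converges flatly on $\C^l$ to an ideal generated by polynomials.
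\end{thm}

In particular, if $Y$ has bounded geometry, every sequence $\cJ_{x_\nu,\eps_\nu}$ with $\eps_\nu\to0$ has a subsequence converging flatly on $\C^l$.

We begin with two facts of commutative algebra. Let $\mathfrak h_\cJ(k)=\dim\cO_0/(\cJ+\mathfrak m^{k+1})$ be the Hilbert--Samuel function, and order such functions pointwise.

\emph{There is no infinite strictly decreasing sequence $\mathfrak h_1>\mathfrak h_2>\cdots$} (cf.\ \cite{Mac}). Indeed, each $\mathfrak h_i$ is the function of a monomial ideal $M_i$. Along a subsequence, $M_i$ stabilizes in each degree to a monomial ideal $M$. Since $M$ is finitely generated, $M\subset M_i$ for large $i$. Then $\mathfrak h_i\le\mathfrak h_M=\lim_j\mathfrak h_j$, a contradiction.

For a map between graded free modules, the \emph{weight} of a term of its Taylor series is the amount by which that term raises the degree. Let $J_0\subset S$ be the ideal of lowest order forms of $\cJ$. Let $(E_k,d_k^0)$ be its minimal graded free resolution, with $E_0=S$.

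\emph{The germ $\cJ$ has a resolution $d$ such that $d-d^0$ has only positive weights.} To see this, let $M\subset E_{k-1}\otimes\cO_0$ be a submodule whose module of lowest order forms is $\im d_k^0$. Lift the columns of $d^0_k$ to elements of $M$, obtaining a map $d_k$. Remove lowest terms one at a time, and finish with the Krull and Artin--Rees theorems. This shows that an element of $M$ of order at least $a$ is $d_ku$ for some $u$ of order at least $a$. It follows that the module of lowest order forms of $\ker d_k$ is $\ker d_k^0$. So we can continue with $M=\ker d_k$.

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\cJ$ be the limit. By the first fact, we may assume the theorem for all sequences whose limit has a strictly smaller Hilbert--Samuel function.

\emph{Step 1: choice of resolutions.}
Two finite free resolutions over $\cO_0$ become isomorphic after adding trivial complexes $\cO_0\xrightarrow{1}\cO_0$ \cite[Theorem 20.2]{Eis}. A trivial complex can be graded so that its map has weight zero. Hence, after adding trivial complexes and making one holomorphic change of bases, we may assume the following. On a ball about $0$ we have $d_\nu\to d$, where $d-d^0$ has positive weights and $(E_k,d^0_k)$ is a graded, possibly non-minimal, resolution of $J_0$.

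Choose a graded vector space complement $N_{k-1}\subset E_{k-1}$ to $\im d_k^0$, and let $\pi_k$ be the projection onto $\im d_k^0$ along it. We arrange that
\begin{equation}\label{normal}
\text{the negative weight part of }d_{\nu,k}\text{ has its columns in }N_{k-1}.
\end{equation}
Let $e$ be a basis vector of $E_k$ of degree $a$, and let $[\,\cdot\,]_{<a}$ denote truncation. Consider the linear maps
\[
(E_k)_{<a}\to(\im d_k^0)_{<a},\qquad \xi\mapsto\pi_k[d_{\nu,k}\xi]_{<a}.
\]
Their limit is triangular with respect to the degree, with surjective diagonal blocks, so it is onto. Also $[d_{\nu,k}e]_{<a}\to0$. Hence there are $\xi_\nu e\in(E_k)_{<a}$, tending to zero, with $\pi_k[d_{\nu,k}(e+\xi_\nu e)]_{<a}=0$. The resulting endomorphism $\xi_\nu$ of $E_k$ has negative weights, so it is nilpotent. We change the basis of $E_k$ by $1+\xi_\nu$, for $k=1,2,\dots$ in turn. This gives \eqref{normal} and preserves $d_\nu\to d$.

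\emph{Step 2: the critical scale.}
Let $d_\nu^t$ be obtained from $d_\nu$ by multiplying the terms of weight $w$ by $t^w$. This is $d_\nu(t\,\cdot)$ written in rescaled bases, so it is a resolution of $\cJ_\nu^t$. It still satisfies \eqref{normal}.

Only finitely many terms have negative weight. Let $n_\nu(t)$ be the sum of the absolute values of their coefficients in $d_\nu^t$. This function is continuous and non-increasing in $t$, and $n_\nu(t)\to0$ for each fixed $t$. Let $t_\nu$ be the least $t\ge\eps_\nu$ with $n_\nu(t)\le1$. Then $t_\nu\to0$. By Cauchy's estimates, along a subsequence,
\[
d_\nu^{t_\nu}\to d'=d^0+d^-\quad\text{locally uniformly on }\C^l,
\]
where $d^-$ is polynomial, has negative weights, and satisfies \eqref{normal}.

The top degree part $d^0$ of the complex $d'$ is exact. By induction on the degree, $d'$ is therefore a resolution of the polynomial ideal $J'=\im d_1'$. It remains exact on analytic sheaves, by flatness of analytification. Thus $\cJ_\nu^{t_\nu}\to J'$ flatly on $\C^l$.

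If $t_\nu/\eps_\nu$ has a bounded subsequence, one more dilation finishes the proof. Otherwise $\eps_\nu/t_\nu\to0$ and $n_\nu(t_\nu)=1$, so $d^-\ne0$. We show below that then $\mathfrak h_{J'}<\mathfrak h_\cJ$. The induction hypothesis, applied to $\cJ_\nu^{t_\nu}$ and the scales $\eps_\nu/t_\nu$, then concludes the proof.

\emph{Step 3: the Hilbert--Samuel function drops.}
Every homogeneous element of $J_0$ is the top degree form of an element of $J'$. The map $S_{\le k}/(J'\cap S_{\le k})\to\cO_0/(J'\cO_0+\mathfrak m^{k+1})$ is onto. Therefore
\[
\mathfrak h_{J'}(k)\le\dim S_{\le k}/(J'\cap S_{\le k})\le\dim S_{\le k}/(J_0)_{\le k}=\mathfrak h_\cJ(k).
\]
Suppose that equality holds for all $k$. Then the map above is injective, so all truncations of elements of $J'$ lie in $J'$. Thus $J'$ is homogeneous. It then contains $J_0$, and equals $J_0$ by the dimension count.

Now the columns of $d_1^-=d_1'-d_1^0$ lie in $J_0\cap N_0=0$. Hence $\im d_2'=\ker d_1^0=\im d_2^0$, and \eqref{normal} gives $d_2^-=0$. Continuing in this way we get $d^-=0$, a contradiction.
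\end{proof}

For a fixed ideal, each limit is reached along every sequence of scales. Write $\cJ[a,\eps]$ for the pull-back of $\cJ$ under $z\mapsto a+\eps z$.

\begin{cor}\label{allscales}
Let $\cJ$ be a coherent ideal sheaf near $0$. Assume that $\cJ[a_\nu,\eps_\nu]\to J$ flatly on $\C^l$, where $a_\nu\to0$ and $\eps_\nu\to0$. Then, for every sequence $\eps_\nu'\to0$, there are $a_\nu'\to0$ with $\cJ[a_\nu',\eps_\nu']\to J$.
\end{cor}

\begin{proof}
Fix a resolution $d$ of $\cJ$, and run the preceding proof for $d(a_\nu+\cdot)$. Along a subsequence, it yields resolutions of $\cJ[a_\nu,\eps_\nu]$ converging to a resolution $d^\infty$ of $J$. They are produced by a finite list of operations, independent of $\nu$, of three kinds:
\begin{itemize}
\item adding trivial complexes and changing bases by fixed holomorphic matrices;
\item changing bases by $1+\xi$, with $\xi$ of negative weight;
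\item dilating, $d\mapsto d^t$.
\end{itemize}
Let the finite-dimensional parameter $\theta$ consist of $a$, the coefficients of the $\xi$'s, and the factors $t$. Let $d(\theta)$ be the resulting complex, and let $\eps(\theta)$ be the product of the factors $t$.

Finitely many fixed holomorphic matrices are involved, each defined near a closed ball about $0$. Call $\theta$ \emph{$R$-admissible} if, for $|z|\le R$, each of them is evaluated within its ball. This is a semialgebraic condition. It implies that $d(\theta)$ resolves $\cJ[a,\eps(\theta)]$ on $\B(R)$.

Consider the set of values $\eps(\theta)$, over $R$-admissible $\theta$ with $|a|<1/R$ and $\sup_{\B(R)}|d(\theta)-d^\infty|<1/R$. It is definable in the o-minimal structure $\mathbb R_{\rm an}$, so it is a finite union of points and intervals \cite{vdD}. It accumulates at $0$, hence contains an interval $(0,\eps_R)$. It remains to let $R\to\infty$ slowly.
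\end{proof}

\section{Gluing of local sections and localization of projectors}\label{sec:glue}

Here we prove Theorem \ref{ext}. Section \ref{sec:loc} solves a local Cousin problem with a small exponential loss. Section \ref{sec:glob} overcomes that loss by a larger exponential gain. Section \ref{sec:gap} deduces the estimates for $P_p$.

\subsection{A local Cousin problem with weights}\label{sec:loc}

We write $\|u\|^2_{U,\varphi}=\int_U|u|^2e^{-\varphi}$.

\begin{lem}\label{local}
Let $Y$ have bounded geometry, and let $\eta>0$. There are $C_\eta,\eps_0$ such that the following holds for all $x\in W$ and $\eps\le\eps_0$.

Let $\varphi$ be plurisubharmonic and $\Lambda$-Lipschitz on $\B(12)$. Let $U_a\subset\B(12)$ be finitely many open sets such that each ball of radius $\frac12$ centered in $\overline{\B(11)}$ lies in one of them. Let $u_a\in\cO(U_a)$ satisfy $u_a-u_b\in\cJ_{x,\eps}$ on $U_a\cap U_b$. Then there is $v\in\cO(\B(10))$ with $v-u_a\in\cJ_{x,\eps}$ on $U_a\cap\B(10)$ and
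\[
\|v-u_a\|_{U_a\cap\B(10),\varphi}\le C_\eta e^{\eta\Lambda}\max_{b,c}\|u_b-u_c\|_{U_b\cap U_c,\varphi}.
\]
The constants are uniform over any set of subspaces of bounded geometry.
\end{lem}

\begin{proof}
If the lemma fails, there are $Y_\nu$, $x_\nu$ and $\eps_\nu\to0$ for which it fails with the constant $\nu$. By Theorem \ref{compact}, we may assume that the rescaled ideals have resolutions $d_\nu\to d$ on $\C^l$. So it suffices to find a constant valid for all large $\nu$ along such a sequence. We use descent along the resolution, as in \cite[\S7.6]{Hor}. The norm of a \v Cech cochain is the maximum of the weighted norms of its components, and $\check\delta$ is the coboundary.

\emph{Claim.} Let $k,q\ge1$, $\eta>0$ and $R'<R<12$. Let $\cV$ be a finite open cover of $\overline{\B(R)}$ by subsets of $\B(12)$. Then there are a finite refinement $\cV'$ covering $\overline{\B(R')}$ and a constant $C$, both independent of $\varphi$ and $\nu$, with the following property for large $\nu$. Every $q$-cocycle $c$ of $\im d_{\nu,k}$ on $\cV$ equals $\check\delta b$ on $\cV'$, where $b$ is a cochain of $\im d_{\nu,k}$ and $\|b\|\le Ce^{\eta\Lambda}\|c\|$.

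The same statement for a free sheaf holds even without the factor $e^{\eta\Lambda}$. Indeed, refine to a cover of an intermediate ball by convex sets, and use the \v Cech--Dolbeault isomorphism with a fixed partition of unity. The $\bar\partial$-equations are then solved on bounded convex sets, where the constant in H\"ormander's estimate \cite[Theorem 4.4.2]{Hor} does not depend on the plurisubharmonic weight.

We prove the claim by descending induction on $k$. It is trivial beyond the length of the resolution. Take $\sigma<\eta$ such that each ball of radius $3\sigma$ centered in $\overline{\B(R)}$ lies in a member of $\cV$. Cover $\overline{\B(R)}$ by the interiors of finitely many polydiscs $\Delta$ from Lemma \ref{division}, each with a neighborhood $\Delta^+$ of diameter less than $\sigma$. Let $\cV_1$ be a finite cover of $\overline{\B(R)}$ by balls centered in it, each contained in one of the $\Delta$. Map each ball to a member of $\cV$ containing the concentric ball of radius $3\sigma$.

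Every non-empty intersection of members of $\cV_1$ then lies in some $\Delta$ such that $\Delta^+$ is contained in the corresponding intersection of members of $\cV$. On $\Delta^+$, the weight $\varphi$ varies by at most $\eta\Lambda$. So Lemma \ref{division} and the mean value inequality give $c=d_{\nu,k}\tilde c$ on $\cV_1$, with $\|\tilde c\|\le Ce^{\eta\Lambda/2}\|c\|$.

Now $\check\delta\tilde c$ is a $(q+1)$-cocycle of $\ker d_{\nu,k}=\im d_{\nu,k+1}$. Apply the induction hypothesis with $\eta/2$ and an intermediate radius. After refinement, $\check\delta\tilde c=\check\delta c'$, where $c'$ has values in $\ker d_{\nu,k}$. By the free case, after one more refinement, $\tilde c-c'=\check\delta\tilde b$. Then $b=d_{\nu,k}\tilde b$ proves the claim.

To prove the lemma, fix a finite cover of $\overline{\B(11)}$ by balls $V_\alpha$ of radius $\frac12$ centered in it. Choose $a(\alpha)$ with $V_\alpha\subset U_{a(\alpha)}$. Apply the claim, with $k=q=1$ and $R'=10$, to the cocycle $u_{a(\beta)}-u_{a(\alpha)}$. On the refined cover, the functions $u_{a(\alpha)}-b_\alpha$ glue to a function $v$. The identity $v-u_a=(u_{a(\alpha)}-u_a)-b_\alpha$ gives the conclusion.
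\end{proof}

\subsection{Global gluing}\label{sec:glob}

\begin{thm}\label{glue}
Let $Y$ have bounded geometry. There are $r,C,p_1$, uniform over any set of subspaces of bounded geometry, such that the following holds for $p\ge p_1$. Let $U_a$ be as in Theorem \ref{ext}. Let $u_a$ be holomorphic sections of $L^p\otimes F$ on $U_a$, with $u_a-u_b\in\cJ_Y$ and
\[
\cE(u)^2:=\sum_{a,b}\|u_a-u_b\|^2_{L^2(U_a\cap U_b)}<\infty .
\]
Then there is a holomorphic section $s$ on $W$ with $s-u_a\in\cJ_Y$ and $\sum_a\|s-u_a\|^2_{L^2(U_a)}\le C\cE(u)^2$.
\end{thm}

\begin{proof}
Put $\eps=r/\sqrt p$, with $r$ to be chosen, and measure distances in units of $\eps$. For small $\eps$, the charts $z\mapsto\psi_{x_j}(\eps z)$ are almost isometric on $\B(100)$. In these charts the weight of $L^p$ is $r^2\tilde\phi_j$, where $\tilde\phi_j=\eps^{-2}\phi_{x_j}(\eps\,\cdot)$ is $\mathscr C^2$-close to $\pi|z|^2$. The metric $h^F$ and the volume density are almost constant.

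Color the points $x_a$ with $N$ colors so that points of the same color are more than $40$ apart. Here $N$ depends only on $l$. Fix a smooth function $\chi\geq 0$, equal to $1$ on $\B(2)$ and supported in $\B(5/2)$. Let $\chi_j$ be its transplant by the chart at $x_j$, so that $\operatorname{supp}\chi_j\subset U_j$. Let $\beta_k$ be the sum of the $\chi_j$ of colors at most $k$. Then $\beta_0=0$ and $\beta_N\ge1$.

There are $\tau,\Lambda_0>0$, depending only on $l$, such that all the functions $r^2(\tilde\phi_j-\tau\beta_k)$ are plurisubharmonic and $\Lambda_0r^2$-Lipschitz on $\B(12)$. Define $\cE_k$ in the same way as $\cE$, but with the measure $e^{\tau r^2\beta_k}dv_W$.

We describe the move of color $k$. For each $j$ of that color, apply Lemma \ref{local} in the chart at $x_j$, componentwise, with $\varphi=r^2(\tilde\phi_j-\tau\beta_{k-1})$. It gives a section $v_j$. If $U_a$ meets $U_j$, then $U_a\subset\B(10)$, and we put $u_a'=v_j$. There is at most one such $j$ for each $a$. For the remaining $a$, we put $u_a'=u_a$.

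Then $u_a'-u_a\in\cJ_Y$. Since the overlaps are bounded,
\begin{equation}\label{move}
\cE_{k-1}(u')+\Big(\sum_a\|u_a'-u_a\|^2_{L^2(U_a)}\Big)^{1/2}\le C'_\eta\,e^{\eta\Lambda_0r^2}\cE_{k-1}(u),
\end{equation}
with $C_\eta'$ independent of $r$ and $p$. All the differences $u_a'-u_b'$ vanish on the sets $U_j$ of color $k$, and these sets contain the support of $\beta_k-\beta_{k-1}$. Hence $\cE_k(u')=\cE_{k-1}(u')$.

Perform the moves of colors $1,\dots,N$ in turn, and call the result $u^{[1]}$. Since $\beta_N\ge1$,
\[
\cE(u^{[1]})\le e^{-\tau r^2/2}\cE_N(u^{[1]})\le(C_\eta')^N\exp\big((N\eta\Lambda_0-\tau/2)r^2\big)\,\cE(u).
\]
Choose $\eta=\tau/(4N\Lambda_0)$. Then choose $r$ so large that the factor on the right is at most $\frac12$. Finally, choose $p_1$ so large that $\eps$ is small enough for all of the above.

Iterating, we get families $u^{[i]}$ with $\cE(u^{[i]})\le2^{-i}\cE(u)$. By \eqref{move}, the norm of $u^{[i+1]}-u^{[i]}$ in $\bigoplus_aL^2(U_a)$ is at most $C2^{-i}\cE(u)$. So the $u_a^{[i]}$ converge, and their limits agree on overlaps. They define $s$. We have $s-u_a\in\cJ_Y$ because coherent ideals are closed under locally uniform limits.
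\end{proof}

\subsection{The spectral gap, proof of Theorem \ref{ext}}\label{sec:gap}

For part 1, apply Theorem \ref{glue} to the local extensions $u_a$ of minimal norm. They satisfy $\cE(u)\le CN_p(g)$, so we obtain a global extension of norm at most $CN_p(g)$. The opposite inequality follows by restricting a global extension to the $U_a$.

Let $\Pi_a$ be the orthogonal projection of $L^2(W,L^p\otimes F)$ onto the sections that vanish outside $U_a$ and are holomorphic, with values in $\cJ_Y$, inside $U_a$. Put
\[
\Box_p=\sum_a(1_{U_a}-\Pi_a).
\]
Then $0\le\Box_p\le N$ and $\ker\Box_p=I_p$. For $u\in L^2$, the sections $u_a=\Pi_au$ satisfy $\cE^2\le C\langle\Box_pu,u\rangle$. The section $s$ given by Theorem \ref{glue} belongs to $I_p$. Therefore
\begin{equation}\label{gap}
\|u-P_pu\|^2\le C\langle\Box_pu,u\rangle=C\sum_a\|u-\Pi_au\|_{L^2(U_a)}^2 .
\end{equation}
So the spectrum of $\Box_p$ lies in $\{0\}\cup[c,N]$, with $c>0$ independent of $p$.

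We now use polynomial approximation, as in \cite{DMS}. The operator $(1-\Box_p/N)^k$ enlarges supports by at most $6kr/\sqrt p$, and it differs from $P_p$ by at most $(1-c/N)^k$ in norm. Hence, for measurable sets $A,A'\subset W$ and a new $c>0$,
\begin{equation}\label{decay}
\|1_AP_p1_{A'}\|\le C\exp\big(-c\sqrt p\dist(A,A')\big).
\end{equation}
The mean value inequality on balls of radius $p^{-1/2}$, applied in both variables, gives part 2.

For part 3, use the holomorphic frame of $F$ at $x_a$. On $U_a$, both $f$ and $f^*$ are within $Cp^{-1/2}\|f\|_{\mathscr C^1}$ of constant matrices. Constant matrices preserve the range of $\Pi_a$. Hence $\|[f,\Pi_a]\|\le Cp^{-1/2}\|f\|_{\mathscr C^1}$.

Replacing $\chi$ by $\chi-\chi(x_a)$, we get the other two bounds of \eqref{comm} for $\Pi_a$. The sets $U_a$ of one color are disjoint, so all three bounds hold for $\Box_p$. They pass to the resolvent $R_\zeta=(\zeta-\Box_p)^{-1}$, on a fixed small circle about $0$, by the identity $[f,R_\zeta]=R_\zeta[f,\Box_p]R_\zeta$ and the Leibniz rule. Integrating over that circle proves them for $P_p$.\qed

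\section{Model operators and the norm of the commutator}\label{sec:model}

In this section we compare $P_p$ with the Fock space projectors $P_J$ and prove the following statement. The subspace $Y$ has bounded geometry, and $f$ is as in \eqref{C0}.

\begin{thm}\label{norm}
The operators $K_p=\sqrt p\,Q_pfP_p$ satisfy $\limsup_{p\to\infty}\|K_p\|=C_0(Y,f)<\infty$. The limit exists if $W$ is compact, or if $Y$ is a submanifold of bounded geometry.
\end{thm}

Fix a blow-up $(J,\gamma)$, realized along $x_\nu$ and $p_\nu$. We abbreviate the index $p_\nu$ to $\nu$. For a section $u$, let $\hat u$ be its expression in the chart $z\mapsto\psi_{x_\nu}(z/\sqrt{p_\nu})$. We multiply it by the constant which makes
\[
|u|^2dv_W=(1+o(1))\,|\hat u|^2e^{-\pi|z|^2}dz
\]
uniformly on compact sets.

We say that a bounded sequence $u_\nu\in L^2(W,L^{p_\nu}\otimes F)$ converges \emph{weakly} to $u\in\cL$ if $\hat u_\nu\to u$ weakly on every ball. It converges \emph{strongly} if, in addition, $\|u_\nu\|\to\|u\|$. Equivalently, $\hat u_\nu\to u$ in $L^2$ on every ball and no mass escapes to infinity. The scalar products of a weakly and a strongly convergent sequence converge to the scalar product of the limits.

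\begin{lem}\label{conv}
If $u_\nu\to u$ weakly (resp.\ strongly), then $P_\nu u_\nu\to P_Ju$ and $Q_\nu u_\nu\to Q_Ju$ weakly (resp.\ strongly). If $u_\nu\to u$ weakly and $u_\nu$ is supported within distance $R/\sqrt{p_\nu}$ of $x_\nu$, for a fixed $R$, then $|z|P_Ju$ and $|z|Q_Ju$ lie in $\cL$, and $K_\nu u_\nu\to Q_J(\gamma P_Ju)$ strongly.
\end{lem}

\begin{proof}
A weak limit of sections of $I_\nu$ is a locally uniform limit, so it lies in $\cF_J$ by Lemma \ref{division}.

Conversely, let $s\in\cF_J$. By Cartan's Theorem B, $s=d_1h$ with $h$ entire. Define $w_\nu$ by $\hat w_\nu=1_{\B(T)}d_{\nu,1}h$. Only the sets $U_a$ which meet the boundary of $\B(T)$ contribute to \eqref{gap} for $w_\nu$. Thus
\[
\limsup_\nu\|w_\nu-P_\nu w_\nu\|\le C\|1_{\{|z|\ge T-7r\}}s\| .
\]
Letting $T\to\infty$ slowly, we find $s_\nu\in I_\nu$ converging strongly to $s$.

Now let $s'$ be a weak limit point of $P_\nu u_\nu$. Then $s'\in\cF_J$, and
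\[
\langle u-s',s\rangle=\lim\langle u_\nu-P_\nu u_\nu,s_\nu\rangle=0\qquad\text{for all }s\in\cF_J .
\]
So $s'=P_Ju$. If $u_\nu\to u$ strongly, then $\|P_\nu u_\nu\|^2=\langle P_\nu u_\nu,u_\nu\rangle\to\|P_Ju\|^2$. The same applies to $B_\nu$, and hence to $Q_\nu$.

Assume now the support condition, and put $s_\nu=P_\nu u_\nu$. Then $\hat s_\nu\to P_Ju$ locally uniformly. By \eqref{decay}, the norm of $s_\nu$ outside the ball of radius $T/\sqrt{p_\nu}$ about $x_\nu$ is $O(e^{-cT})$. The same holds for $B_\nu u_\nu$, so $P_Ju$ and $Q_Ju$ have exponentially small tails.

Let $M_\nu$ be the constant matrix $f(x_\nu)$ in the frame at $x_\nu$. Let $\zeta$ be a cut-off function in the chart $\psi_{x_\nu}$, equal to $1$ on $\B(r_0/2)$. Applying \eqref{gap} to $\zeta M_\nu s_\nu$, we see that its distance to $I_\nu$ is $O(e^{-c\sqrt{p_\nu}})$. Hence
\[
K_\nu u_\nu=Q_\nu\big(\sqrt{p_\nu}\,(f-\zeta M_\nu)s_\nu\big)+o(1).
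\]
The connection form of $F$ vanishes at the center of the chart. By Taylor's formula and the tail estimate, $\sqrt{p_\nu}(f-\zeta M_\nu)s_\nu\to\gamma P_Ju$ strongly. The first assertion of the lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Since $K_p=\sqrt p\,Q_p[f,P_p]$, the bounds \eqref{comm} give
\begin{equation}\label{Kp}
\|K_p\|\le C,\qquad\|[\chi,K_p]\|\le Cp^{-1/2}\Lip\chi .
\end{equation}

\emph{Lower bound.} Let $(J,\gamma)$ be a blow-up, and put $\mu=\liminf_\nu\|K_\nu\|$. Lemma \ref{conv} gives $\|Q_J(\gamma P_Ju)\|\le\mu\|u\|$ for compactly supported $u$. Let $s$ be as in \eqref{C0}, and let $v$ be compactly supported. Since $\gamma Q_Jv\in\cL$,
\[
\langle Q_J(\gamma s),v\rangle=\langle s,\gamma Q_Jv\rangle=\lim_{T\to\infty}\langle Q_J(\gamma P_J1_{\B(T)}s),v\rangle .
\]
Therefore
\begin{equation}\label{lower}
\|\gamma\|_J\le\liminf_\nu\|K_{p_\nu}\| .
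\end{equation}

\emph{Upper bound.} Fix $R\geq 1$. For large $p$, choose real functions $\chi_j$ with $\sum\chi_j^2=1$, each supported in a ball of radius $R/\sqrt p$. We can arrange that $\Lip\chi_j\le C\sqrt p/R$, and that the multiplicity of the supports is bounded independently of $R$. Then any finite sum $\sum\pm\chi_j$ is $C\sqrt p/R$-Lipschitz. Averaging \eqref{Kp} over the signs, we get $\sum_j\|[\chi_j,K_p]u\|^2\le CR^{-2}\|u\|^2$. Hence
\[
\|K_pu\|=\Big(\sum_j\|\chi_jK_pu\|^2\Big)^{1/2}\le\Big(\sum_j\|K_p\chi_ju\|^2\Big)^{1/2}+\frac CR\|u\| .
\]
So there is a unit section $u_p$, supported in a ball of radius $R/\sqrt p$ about some point $x_p$, with $\|K_pu_p\|\ge\|K_p\|-C'/R$.

Take a sequence of $p$ realizing the upper limit. By Theorem \ref{compact}, a subsequence defines a blow-up $(J,\gamma)$ at the points $x_p$. We may also assume that $u_p\to u$ weakly, with $\|u\|\le1$. By Lemma \ref{conv}, $\limsup\|K_p\|\le\|\gamma\|_J+C'/R$. Now let $R\to\infty$.

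\emph{Existence of the limit for compact $W$.} Let $(J,\gamma)$ be a blow-up. We may assume $x_\nu\to y$. The rescaled transition maps between the charts at $x_\nu$ and at $y$ subconverge to a unitary map, and similarly for the frames of $F$. Unitary changes do not affect $\|\gamma\|_J$. Up to such changes, $\gamma=\nabla f(y)$, and $J$ is the limit of $(\psi_y^*\cJ_Y)[a_\nu,p_\nu^{-1/2}]$ with $a_\nu=\psi_y^{-1}(x_\nu)$. By Corollary \ref{allscales}, the same blow-up occurs along a subsequence of any given sequence of powers. So \eqref{lower} gives $\liminf_p\|K_p\|\ge\|\gamma\|_J$.

\emph{Submanifolds.} For $s$ as in \eqref{C0}, we have $z_js\in\cF_J$, and the projection of $\bar z_js$ onto $\cF$ is $\pi^{-1}\partial_js$. Thus
\begin{equation}\label{deriv}
Q_J(\gamma s)=\frac1\pi\,Q_J\sum_j\gamma_j^*\,\partial_js .
\end{equation}
The unitary Weyl translations of $\cL$ show that $\|\gamma\|_J$ does not change when $J$ is translated.

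If $Y$ is a submanifold, each blow-up is either the unit ideal, which contributes $0$, or the ideal of an affine subspace parallel to a limit of tangent spaces of $Y$. For $J=(z_{m+1},\dots,z_l)$, the adjoint of \eqref{deriv} is $w\mapsto\sum_{j>m}z_j\gamma_jw$, acting on functions of $z_1,\dots,z_m$. Its norm is $\pi^{-1/2}\|\sum_{j>m}\gamma_j^*\gamma_j\|^{1/2}$. This proves the formula in Remark \ref{remmain}a). The supremum is approached by constant sequences $x_\nu=y\in Y$. These are available along every sequence of powers, so the limit exists by \eqref{lower}.
\end{proof}

Let us verify Remark \ref{remmain}b), where $\gamma$ is scalar. For $J=(z_{m+1},\dots,z_l)^k$, the operator \eqref{deriv} is a normal derivative, acting from normal degree $k$ to normal degree $k-1$. So $\|\gamma\|_J^2=\frac k\pi\sum_{j>m}|\gamma_j|^2$.

For $l=2$ and $J=(z_1z_2)$, the adjoint of \eqref{deriv} kills constants and, for $j\ge1$, sends $z_2^j$ to $\gamma_1z_1z_2^j$ and $z_1^j$ to $\gamma_2z_1^jz_2$. For $j=1$ the two images are parallel, and $\|\gamma\|^2_J=\frac1\pi(|\gamma_1|^2+|\gamma_2|^2)$. The branches alone give $\frac1\pi\max_j|\gamma_j|^2$.

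\section{The transitivity defect}\label{sec:defect}

We can now prove the results on transitivity. Section \ref{sec:smoothW} treats smooth $W$, and Section \ref{sec:singW} treats singular $W$.

\subsection{Reduction to a commutator, proofs of Theorem \ref{main} and Proposition \ref{worst}}\label{sec:smoothW}

Let $A_p=p^{l-n}\Res\circ\Res^*$, acting on $H_p^W$. This is the multiplicative defect of the pair $(X,W)$. By \cite[Theorems 4.3 and 5.1, Remark 3.17]{Fin2}, we have, in operator norm,
\begin{equation}\label{Ap}
A_p=B_p\kappa^{-1}B_p+O(p^{-1}),\qquad\text{and}\qquad A_p=1+p^{-1}B_p\varrho B_p+O(p^{-2})
\end{equation}
in the Riemannian case. In particular, $A_p$ and $A_p^{-1}$ are uniformly bounded for large $p$. Since $\E_p^{X|W}=p^{l-n}\Res^*A_p^{-1}$, we have $\|\E_p^{X|W}s\|^2=p^{l-n}\langle A_p^{-1}s,s\rangle$. From now on we drop the index $p$ from $A$, $B$, $P$ and $Q$.

For $g\in H_p^Y$, put $u=\E_p^{W|Y}g$ and $v=\Res\E_p^{X|Y}g$. As $g$ varies, $u$ runs over the range of $Q$. By minimality, $\E_p^{X|Y}g=\E_p^{X|W}v$, and $v$ minimizes $\langle A^{-1}\cdot,\cdot\rangle$ on $u+I_p$. Hence $v=Aw$ for some $w=Qw$, and
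\begin{equation}\label{exact}
u=QAw,\qquad v-u=PAw,\qquad D_pg=\E_p^{X|W}(v-u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f=-\log\kappa$. All error terms below are relative to $\|u\|$, which is comparable to $\|w\|$. By \eqref{comm} and \eqref{Ap}, we have $u=e^fw+O(p^{-1/2})$. Since $Pw=0$,
\[
v-u=[P,e^f]w+O(p^{-1})=[P,e^f]e^{-f}u+O(p^{-1}).
\]
By the double commutator bound in \eqref{comm},
\[
[P,e^f]e^{-f}=\int_0^1e^{tf}[P,f]e^{-tf}\,dt=[P,f]+O(p^{-1}).
\]
Since $[P,f]u=Pfu$, this proves
\begin{equation}\label{lead1}
D_p=\E_p^{X|W}\circ\big(-P\log\kappa+O(p^{-1})\big)\circ\E_p^{W|Y}.
\end{equation}

By \eqref{comm} for $B$, we have $A^{-1}=B\kappa B+O(p^{-1/2})$. So $\langle A^{-1}s,s\rangle=(1+O(p^{-1/2}))\|\kappa^{1/2}s\|^2$. Put $u'=Q\kappa^{1/2}u=\kappa^{1/2}u+O(p^{-1/2})$. Using \eqref{comm} once more, we obtain
\[
\frac{\|D_pg\|}{\|\E_p^{X|Y}g\|}=\frac{\|\kappa^{1/2}[P,f]u\|}{\|\kappa^{1/2}u\|}+O(p^{-1})=\frac{\|[P,f]u'\|}{\|u'\|}+O(p^{-1}).
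\]
The map $u\mapsto u'$ is an automorphism of the range of $Q$. Therefore $\delta_p(Y)=\|PfQ\|+O(p^{-1})$.

In the Riemannian case, \eqref{Ap} and \eqref{exact} give $w=u+O(p^{-1})$ and
\begin{equation}\label{lead2}
D_p=\E_p^{X|W}\circ\big(p^{-1}P\varrho+O(p^{-2})\big)\circ\E_p^{W|Y}.
\end{equation}
Therefore $\delta_p(Y)=p^{-1}\|P\varrho Q\|+O(p^{-2})$.

Passing to adjoints, we deduce \eqref{main1} and \eqref{main2} from \eqref{comm} and Theorem \ref{norm}. The bounds depend on $Y$ only through the constants of Theorem \ref{ext}, which gives the uniformity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{worst}]
The identities \eqref{exact} hold for any $Y$. The section $D_pg$ vanishes on $Y$, so it is orthogonal to $\E_p^{X|Y}g$. Hence
\[
1+\delta_p(Y)^2=\sup_{0\ne u=Qu}\frac{\langle A^{-1}u,u\rangle}{\langle(QAQ)^{-1}u,u\rangle}.
\]
Let $m_p\le M_p$ be the extreme eigenvalues of $A$. We follow the usual proof of the Kantorovich inequality. On the range of $Q$,
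\[
m_pM_p\,QA^{-1}Q\le m_p+M_p-QAQ\le\tfrac14(m_p+M_p)^2(QAQ)^{-1}.
\]
This gives $\delta_p(Y)\le(M_p-m_p)/(2\sqrt{m_pM_p})$.

Equality is attained. We may assume $m_p<M_p$. Let $e_-,e_+$ be unit eigenvectors for $m_p,M_p$, and let $Y$ be the divisor of $e_+-e_-$. Then $I_p=\C(e_+-e_-)$. The vector $u=e_++e_-$ satisfies $QAu=\frac12(m_p+M_p)u$, and it realizes the bound.

Finally, the extreme eigenvalues of a Toeplitz operator converge to the extreme values of its real symbol; this follows from \cite[Lemma 3.14]{Fin2} by adding constants. The proposition now follows from \eqref{Ap}.
\end{proof}

\subsection{Singular intermediate spaces, proof of Theorem \ref{converse}}\label{sec:singW}

The points of a compact manifold form a set of bounded geometry. So the first assertion is contained in Theorem \ref{main}. For the second, assume that $\delta_p:=\sup_y\delta_p(\{y\})\to0$ along a sequence of $p$. We fix $x\in W$ and prove that $W$ is smooth at $x$.

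We use a chart of $X$ centered at $x$, as in the introduction, with coordinates $z\in\C^n$. We shall need the following facts on analytic sets \cite[\S\S11, 15, 16]{Chi}. The area of $W$ in a ball of radius $t$ is $O(t^{2l})$. The dilates of $W$ at $x$ converge, with their area measures, to the tangent cone counted with multiplicities. The limit measure $\sigma$ is circle invariant and homogeneous of degree $2l$. Its support is a cone of pure dimension $l$, and $m=\int e^{-\pi|z|^2}d\sigma$ is the multiplicity of $W$ at $x$.

\emph{Step 1: an approximate mean value property.}
Let $k_y$ be the Bergman kernel of $X$ at $y\in W$, normalized to have norm one. It is the optimal extension to $X$ of its value at $y$. Let $u_y$ be the optimal extension of that value to $W$. The mean value inequality and the area bound give $\|\Res\|\le Cp^{(n-l)/2}$. Hence $\|k_y-u_y\|_W\le Cp^{(n-l)/2}\delta_p$. Consequently,
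\[
|\langle s,k_y\rangle_W|\le Cp^{(n-l)/2}\delta_p\|s\|_W\qquad\text{for all }s\in H_p^X\text{ with }s(y)=0 .
\]

Let $\theta$ be holomorphic on a fixed ball about $x$, with $\theta(y)=0$ and $\dist(x,y)=O(p^{-1/2})$. Let $\zeta$ be a cut-off function supported in that ball and equal to $1$ near $x$. The section $k_y$ decays exponentially at the scale $p^{-1/2}$, by Theorem \ref{ext} applied on $X$ to the empty subspace. By H\"ormander's estimate and the mean value inequality, $\zeta\theta k_y$ is then uniformly within $O(e^{-c\sqrt p})\sup|\theta|$ of a holomorphic section vanishing at $y$. For the measure $\mu_p=p^{l-n}|k_y|^2dv_W$, we obtain
\begin{equation}\label{mean}
\Big|\int\zeta\theta\,d\mu_p\Big|\le C\delta_p\Big(\int|\zeta\theta|^2d\mu_p\Big)^{1/2}+O(e^{-c\sqrt p})\sup|\theta| .
\end{equation}

Dilate the coordinates by $\sqrt p$, and suppose that $\sqrt p\,y\to a$. Every $a\in\operatorname{supp}\sigma$ is such a limit. By the near-diagonal asymptotics of the Bergman kernel \cite{DLM}, $p^{-n}|k_y|^2\to e^{-\pi|z-a|^2}$ locally uniformly. So $\mu_p\to e^{-\pi|z-a|^2}\sigma$, with uniformly exponentially small tails.

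\emph{Step 2: the tangent cone is linear.}
Apply \eqref{mean} to the dilated coordinate functions, centered at $y$. In the limit,
\[
\int(z-a)e^{-\pi|z-a|^2}d\sigma=0\qquad\text{for all }a\in\operatorname{supp}\sigma .
\]
Replace $a$ by $ta$ and differentiate at $t=0$. By circle invariance we get $Ma=a$, where
\[
M=\frac\pi m\int zz^*e^{-\pi|z|^2}d\sigma .
\]
This matrix is positive semidefinite, and its trace is $l$ by homogeneity. So its eigenvalue $1$ has multiplicity at most $l$. Hence $\operatorname{supp}\sigma$ is a linear subspace, say $\{z''=0\}$ in unitary coordinates $z=(z',z'')$. The measure $\sigma$ is $m$ times the Lebesgue measure on it.

\emph{Step 3: the multiplicity is one.}
Near $x$, the projection to $z'$ makes $W$ an $m$-sheeted branched cover, and $|z''|=o(|z'|)$ on $W$. Suppose $m\ge2$. Since $W$ is reduced, some linear form in $z''$ is non-constant on a generic fiber. Subtract its average over the fiber, which is a holomorphic function of $z'$, and call the result $\theta_0$.

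The elementary symmetric functions $c_j(z')$ of the values of $\theta_0$ on the fiber are holomorphic. We have $c_1=0$, and not all $c_j$ vanish identically. Put $\alpha=\min_j\operatorname{ord}_0(c_j)/j$. Then $|\theta_0|\le C|z'|^\alpha$ on $W$. Choose $a'$ at which the lowest order form of a minimizing $c_j$ is non-zero. Along a subsequence, there are points $y\in W$ above $a'/\sqrt p$ with $p^{\alpha/2}\theta_0(y)\to\beta\ne0$. They satisfy $\sqrt p\,y\to(a',0)$.

Apply \eqref{mean} to $\theta=p^{\alpha/2}(\theta_0-\theta_0(y))$. After dilation, this function has polynomial growth on $W$, uniformly in $p$. So the right-hand side tends to zero.

On the dilated set $W$, the Euclidean area measure dominates the pull-back of the Lebesgue measure $dz'$. Over each ball in $z'$, the two have the same limiting mass. Hence, over such a ball, $\mu_p$ differs from the pull-back of $e^{-\pi|z'-a'|^2}dz'$ by a measure of total variation $o(1)$. The integral of $\theta_0$ against that pull-back vanishes, because $c_1=0$. Thus $\int\zeta\theta\,d\mu_p\to-m\beta\ne0$, a contradiction.

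So $m=1$, and $W$ is smooth at $x$.\qed

\end{document}
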